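\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gt}{\tilde{\mathfrak{g}}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\GF}{\mathcal{C}_{(\mathfrak{g},\mathfrak{f})}}
\newcommand{\Aff}{\mathcal{AFF}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Qset}{\mathbb{Q}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\fus}{\mathbin{\dot{\otimes}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}

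\begin{document}
\title[Finiteness of the fusion tensor product]
{A short proof of the finiteness of the Kazhdan--Lusztig tensor product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yakimov proved that fusion with a module from the Kazhdan--Lusztig category
$\cO_\ka$ preserves the affinization of the category of admissible $(\g,\f)$
modules of finite length, provided that $\ka\notin\Rset_{\geq0}$. We give a
short proof which needs neither duality for affine modules nor the structure
theory of the affinized categories. The fusion product lies in a filtered
module whose associated graded module is generated in degree zero. The
difference of the Sugawara and Casimir operators is injective in high degrees,
and this bounds the length of the product. The proof works for all
$\ka\notin\Qset_{\geq0}$ and for any category of finite length $\g$ modules
which is stable under subquotients and under tensoring with finite dimensional
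modules. It also shows that a strictly smooth module has finite length as soon
as its singular vectors form a module in such a category.
\end{abstract}
\maketitle

\section{Introduction}

Fix a complex simple Lie algebra $\g$, with dual Coxeter number $h^\vee$ and
with the invariant form $(.,.)$ for which long roots have square length $2$.
Its affinization $\gt=\g[t,t^{-1}]\oplus\Cset K$ has central element $K$ and
bracket
\[
[xt^n,yt^m]=[x,y]t^{n+m}+n\delta_{n,-m}(x,y)K .
\]
We grade $U(\gt)$ by powers of $t$ and write $\gt_+=t\g[t]$. For a $\gt$ module
$V$ and $n\geq1$, let $V(n)$ be the $\g$ submodule of vectors killed by the
degree $n$ component of $U(\gt_+)$. Put $V(n)=0$ for $n\leq0$ and
$V(\infty)=\bigcup_nV(n)$. One calls $V$ \emph{strictly smooth} when
$V=V(\infty)$.

\begin{definition}[Yakimov \cite{Y}]
Given a full subcategory $\C$ of the category of $\g$ modules and
$\ka\in\Cset$, the objects of $\Aff(\C)_\ka$ are the finitely generated,
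strictly smooth $\gt$ modules $V$ of central charge $\ka-h^\vee$ with
$V(n)\in\C$ for every $n\geq1$.
\end{definition}

We consider categories $\C$ with the following property:
\begin{itemize}
\item[$(*)$] \emph{every $M\in\C$ has finite length, and $\C$ contains every
module isomorphic to a subquotient of $P\otimes M$, where $P$ is a finite
dimensional $\g$ module.}
\end{itemize}

\begin{example}\label{ex}
(1) The finite dimensional $\g$ modules satisfy $(*)$. Their affinization is
the category $\cO_\ka$ of Kazhdan and Lusztig \cite{KL}.

(2) Suppose that a subalgebra $\f\subset\g$ is reductive in $\g$. A $(\g,\f)$
module is \emph{admissible} if over $\f$ it is a direct sum of finite
dimensional irreducible modules with finite multiplicities. The admissible
modules of finite length form a category $\GF$ which is stable under
subquotients. By Kostant \cite[Theorem 3.5]{Kos} it is also stable under
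tensoring with finite dimensional $\g$ modules, so it satisfies $(*)$.
\end{example}

Our subject is the fusion tensor product $\fus$ of \cite{KL}, whose definition
is reviewed in Section 3.

\begin{theorem}\label{main}
Let $\ka\notin\Qset_{\geq0}$ and let $\C$ satisfy $(*)$. If one of the modules
$V_1,V_2$ lies in $\cO_\ka$ and the other in $\Aff(\C)_\ka$, then
$V_1\fus V_2$ has finite length and lies in $\Aff(\C)_\ka$.
\end{theorem}

For $\C=\GF$ and $\ka\notin\Rset_{\geq0}$ this is the main theorem of Yakimov
\cite[Theorem 1.6]{Y}. It extends the theorem of Kazhdan and Lusztig \cite{KL}
that $\cO_\ka$ is closed under fusion, as well as a result of Finkelberg on the
affine category $\cO$ (see \cite[Section 1]{Y}).

Kazhdan and Lusztig rely on a criterion for membership in $\cO_\ka$ which they
obtain from BGG reciprocity \cite[Section 3]{KL}. Yakimov avoids that
criterion. He develops the structure theory of $\Aff(\GF)_\ka$ and a duality on
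it, passes to a dual tensor product, reduces to irreducible factors and to a
special chart, and embeds the result in the dual of an induced module. That
dual is then shown to have finite length, and a second dualization recovers the
fusion product. His later proof \cite{Y2} treats Harish-Chandra modules. It
uses affine Jacquet functors together with the criterion of Kazhdan--Lusztig
and Finkelberg. In the theory of vertex operator algebras there are finiteness
theorems of Miyamoto \cite{M} and Huang \cite{H}, which go back to an argument
of Nahm \cite{N}. They require both factors to be $C_1$-cofinite, hence to have
finite dimensional homogeneous components, so they do not cover
Theorem~\ref{main}.

\emph{The proof below works directly with $V_1\fus V_2$, for arbitrary factors
and charts, and omits all of the steps just listed.} The fusion product is
defined inside a filtered module. We show that a single operator $A$ is
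injective on the high degree components of the associated graded module, and
that the generalized kernel of $A$ controls the length. Apart from textbook
facts and the construction of $\fus$, we quote only two theorems of Kostant on
$\g$ modules, namely the one in Example~\ref{ex} and Theorem~\ref{kostant}.
Both are also used in \cite{Y}.

Several ingredients are taken from earlier work. Comparing the Sugawara and
Casimir operators is how Weyl modules are shown to have finite length in
\cite[Section 2]{KL} and, with the help of Kostant's theorem, in
\cite[Section 2]{Y}. Lemmas~\ref{casimir} and~\ref{length} are versions of that
idea. Lemma~\ref{coinv} is the first case of \cite[Proposition 7.4]{KL} and is
akin to Nahm's argument. A comparison of leading terms also occurs, for duals
of induced modules, in \cite[Proposition 5.7]{Y}. All the lemmas are proved here
in full. The simplification comes from applying these ideas to the filtration
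which defines the fusion product.

The same method gives a second result, which is not needed for
Theorem~\ref{main}.

\begin{theorem}\label{crit}
Let $\ka\notin\Qset_{\geq0}$ and let $\C$ satisfy $(*)$. A strictly smooth
$\gt$ module $V$ of central charge $\ka-h^\vee$ with $V(1)\in\C$ has finite
length. If moreover $\C=\GF$ and $V$ is semisimple over $\f$, then
$V\in\Aff(\GF)_\ka$.
\end{theorem}

For $\f=\g$ this recovers the criterion of Kazhdan and Lusztig without BGG
reciprocity. For general $\f$ it rules out the modules of infinite length whose
existence was left open in \cite[Section 1]{Y}.

\section{Properties of the Sugawara operator}

From now on $\ka\notin\Qset_{\geq0}$, and strictly smooth modules are assumed
to have central charge $\ka-h^\vee$.

Let $V$ be a $\gt$ module. Since $\g=[\g,\g]$, the subspace $\g t$ generates
$\gt_+$. Thus $V(n)$ is the common kernel of the products
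$(y_1t)\cdots(y_nt)$, $y_i\in\g$, and $V(n)\subset V(n+1)$. By the
Poincar\'e--Birkhoff--Witt theorem, every homogeneous element of $U(\gt)$ of
degree at least $n$ kills $V(n)$. Hence
\begin{equation}\label{shift}
(xt^j)V(n)\subset V(n-j),\qquad x\in\g,\ j,n\in\Zset .
\end{equation}
In particular $V(\infty)$ is a strictly smooth submodule of $V$.

Let $\{x_p\}$ be an orthonormal basis of $\g$ and $\Om=\sum_px_p^2$ the Casimir
element. On a strictly smooth module $V$ define
\[
A=2\sum_{j>0}\sum_p(x_pt^{-j})(x_pt^j).
\]
The sum is finite on each vector. The operator $A$ commutes with $\g$, kills
$V(1)$, and preserves every $\gt$ submodule and every $V(n)$. In terms of the
Sugawara operator $L_0$ one has $\Om+A=2\ka L_0$. So the standard relation
$[L_0,xt^j]=-jxt^j$, see \cite[\S12.8]{Kac}, reads
\begin{equation}\label{sug}
[\Om+A,\,xt^j]=-2\ka j\,xt^j .
\end{equation}

Fix a Cartan subalgebra $\h\subset\g$, with root lattice $Q$ and half-sum of
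positive roots $\rho$. Every irreducible $\g$ module has an infinitesimal
character $\chi_\la$, $\la\in\h^*$, see \cite[2.6.8 and 7.4]{Dix}. The
parametrization is such that $\chi_\la(\Om)=(\la,\la)-(\rho,\rho)$.

\begin{theorem}[Kostant {\cite[Theorem 5.1]{Kos}}]\label{kostant}
Suppose that the $\g$ module $M$ has infinitesimal character $\chi_\la$, and
let $\mu_1,\ldots,\mu_r$ be the weights, with multiplicity, of a finite
dimensional $\g$ module $P$. Then $\prod_i(\Om-\chi_{\la+\mu_i}(\Om))$ acts by
zero on $P\otimes M$.
\end{theorem}

For a $\g$ module $M$ and $N\geq0$ consider the operator
\[
B_N=2\ka N+1\otimes\Om-\Om\qquad\text{on }\g^{\otimes N}\otimes M,
\]
where $1\otimes\Om$ acts on the factor $M$ and the last $\Om$ acts on the whole
tensor product.

\begin{lemma}\label{casimir}
If $M$ has finite length, there is an $N_0\geq1$ such that each $B_N$ with
$N\geq N_0$ is annihilated by a polynomial with nonzero constant term. In
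particular such a $B_N$ is injective on every invariant subspace and on every
quotient by an invariant subspace.
\end{lemma}

\begin{proof}
A composition series of $M$ gives a $B_N$ invariant filtration of
$\g^{\otimes N}\otimes M$, so we may assume that $M$ is irreducible, with
infinitesimal character $\chi_\la$. By Theorem~\ref{kostant}, $B_N$ is
annihilated by a nonzero polynomial whose roots have the form
\begin{equation}\label{roots}
2\ka N-(\mu,\mu)-2(\la,\mu),\qquad\mu\in Q .
\end{equation}
Either $\ka$ is a negative rational number or $1,\ka$ are linearly independent
over $\Qset$. In both cases there is a $\Qset$-linear map
$\varphi\colon\Cset\to\Qset$ with $\varphi(1)=1$ and $\varphi(\ka)<0$. As
$(\mu,\mu)$ is rational, $\varphi$ sends \eqref{roots} to
\[
2\varphi(\ka)N-\big[(\mu,\mu)+2\varphi((\la,\mu))\big].
\]
The bracket is a positive definite quadratic form on $Q$ plus an additive
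function, so it is bounded below. Therefore, once $N$ is large, the numbers
\eqref{roots} are nonzero for all $\mu\in Q$.
\end{proof}

For a strictly smooth module $V$ let $V_\nil=\bigcup_k\ker A^k$. This is a $\g$
submodule of $V$ containing $V(1)$.

\begin{lemma}\label{length}
Let $V$ be strictly smooth, with every $V(n)$ of finite length over $\g$. Then
the length of $V$ over $\gt$ is at most the length of $V_\nil$ over $\g$.
\end{lemma}

\begin{proof}
It suffices to show that $X\cap V_\nil\neq Y\cap V_\nil$ for any $\gt$
submodules $X\subsetneq Y$ of $V$. Choose $v\in Y(n)\setminus X$ with $n$
minimal. By \eqref{shift} and minimality, $\gt_+v\subset X$, whence
$Av\in X(n)$. The descending chain of $\g$ submodules $A^kX(n)$ of $V(n)$
stabilizes, say $A^kX(n)=A^{k+1}X(n)$. Then $A^{k+1}v=A^{k+1}u$ for some
$u\in X(n)$. The vector $v-u$ lies in $Y\cap V_\nil$ but not in $X$.
\end{proof}

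\section{Finiteness of the fusion tensor product}

We begin with the construction of $V_1\fus V_2$ for strictly smooth $V_1,V_2$,
following \cite{KL} and \cite[Section 5]{Y}. Take distinct points
$p_0,p_1,p_2\in\Cset\mathbb{P}^1$ and a chart at each, that is, a rational
function $t_i$ of degree one vanishing at $p_i$. Let $R$ be the algebra of
rational functions which are regular away from the three points, and let $\ord$
denote the order of vanishing at $p_0$. The Lie algebra
$\Gamma=(\g\otimes R)\oplus\Cset K$ with
\[
[xf,yg]=[x,y]fg+\Res_{p_0}(g\,df)(x,y)K
\]
acts on $W=V_1\otimes V_2$ with central charge $h^\vee-\ka$ by
\[
(xf)(u\otimes v)=(xf^{(1)})u\otimes v+u\otimes(xf^{(2)})v,
\]
where $f^{(i)}\in\Cset((t))$ is the expansion of $f$ at $p_i$ in the chart
$t_i$. For $N\geq1$ let $G_N\subset U(\Gamma)$ be the span of the products of
$N$ elements $xf$ with $\ord f\geq1$. Put $G_NW=W$ for $N\leq0$. The subspaces
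$G_NW$ decrease with $N$, and for all $N,m\in\Zset$
\begin{equation}\label{cont}
(xf)\,G_NW\subset G_{N+m}W\qquad\text{if }\ord f\geq m .
\end{equation}
Indeed, $R$ contains a unit of order one. So for $m\geq1$ the function $f$ is a
product of $m$ functions in $R$ vanishing at $p_0$, and $xf\in G_m$ because
$\g=[\g,\g]$. For $m\leq0$ the claim is trivial when $N\leq0$. It then follows
by induction on $N$ from
\[
(xf)(yg)w=(yg)(xf)w+([x,y]fg)w+cw,\qquad\ord g\geq1,\ w\in G_{N-1}W,
\]
where the scalar $c$ is zero if $m=0$.

By \eqref{cont}, $\Gamma$ acts on $\widehat W=\varprojlim W/G_NW$. One makes
$\widehat W$ a $\gt$ module by letting $xt^m$ act as the limit of the operators
$xf$, where $f\in R$ and $\ord(f-t_0^m)\to\infty$. Twisting by the automorphism
$xt^m\mapsto x(-t)^{-m}$, $K\mapsto-K$ gives a module $\widehat W^\sharp$ of
central charge $\ka-h^\vee$. By definition
\[
V_1\fus V_2=\widehat W^\sharp(\infty).
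\]

Let $F_N$ be the kernel of the projection $\widehat W^\sharp\to W/G_NW$, which
is a surjective map of $\g$ modules. Then $F_N=\widehat W^\sharp$ for $N\leq0$,
the intersection of all $F_N$ is zero, and \eqref{cont} gives
\begin{equation}\label{filt}
(xt^j)F_N\subset F_{N-j},\qquad j,N\in\Zset .
\end{equation}
Since $\gt$ is graded, it follows that
\[
E=\bigoplus_{N\in\Zset}E_N,\qquad E_N=F_N/F_{N+1}=G_NW/G_{N+1}W,
\]
is a $\gt$ module of central charge $\ka-h^\vee$ with
$(xt^j)E_N\subset E_{N-j}$. As $E_N=0$ for $N<0$, the module $E$ is strictly
smooth and $\gt_+E_0=0$. The next two lemmas describe it.

\begin{lemma}\label{coinv}
If $V_i$ is generated by $V_i(a)$ for $i=1,2$, then the $\g$ module
$E_0=W/G_1W$ is a quotient of $V_1(a)\otimes V_2(a)$.
\end{lemma}

\begin{proof}
Put $V_i^0=V_i(a)$ and $V_i^r=V_i^{r-1}+\gt V_i^{r-1}$. These subspaces exhaust
$V_i$, and by induction they are stable under $\g[t]$. So $V_i^r$ is spanned by
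$V_i^{r-1}$ and the vectors $(xt^{-j})u$ with $j>0$, $u\in V_i^{r-1}$.

For $j>0$ choose the constant $c$ so that $f=t_1^{-j}-c$ vanishes at $p_0$. The
only pole of $f$ is $p_1$, so $f\in R$ and $f^{(2)}\in\Cset[[t]]$. For
$u\in V_1^{r-1}$ and $v\in V_2^s$ we get
\[
(xt^{-j})u\otimes v=(xf)(u\otimes v)+c\,xu\otimes v-u\otimes(xf^{(2)})v
\ \in\ G_1W+V_1^{r-1}\otimes V_2^s .
\]
Thus the image of $V_1^r\otimes V_2^s$ in $W/G_1W$ does not depend on $r$. By
symmetry it does not depend on $s$ either.
\end{proof}

\begin{lemma}\label{graded}
For $N\geq0$ the map of $\g$ modules
\[
\pi_N\colon\g^{\otimes N}\otimes E_0\to E_N,\qquad
y_1\otimes\cdots\otimes y_N\otimes e\mapsto(y_1t^{-1})\cdots(y_Nt^{-1})e,
\]
is surjective, and $A\pi_N=\pi_NB_N$.
\end{lemma}

\begin{proof}
The space $G_{N+1}W$ is the sum of the spaces $(xf)G_NW$ with $\ord f\geq1$.
For such an $f$ there is a constant $c$ with $\ord(f-ct_0)\geq2$, and by
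\eqref{cont} the map $E_N\to E_{N+1}$ induced by $xf$ is the action of
$-c\,xt^{-1}$. Hence $E_{N+1}=(\g t^{-1})E_N$, which gives surjectivity.

From \eqref{sug} and $AE_0=0$ we get
$(\Om+A)\pi_N=\pi_N(2\ka N+1\otimes\Om)$. Now subtract $\Om\pi_N=\pi_N\Om$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The space $W$ is the increasing union of the $\g$ modules
$V_1(a)\otimes V_2(a)$. These lie in $\C$, since one factor is finite
dimensional and the other is in $\C$. Each $V_i$ is finitely generated, so it is
generated by $V_i(a)$ for large $a$. By Lemma~\ref{coinv} we have $E_0\in\C$,
and then by Lemma~\ref{graded} all $E_N$ lie in $\C$. So $W/G_NW$ has finite
length. It is therefore a quotient of a single $V_1(a)\otimes V_2(a)$, and
\begin{equation}\label{inC}
\widehat W^\sharp/F_N=W/G_NW\in\C\qquad\text{for all }N .
\end{equation}

Write $T=V_1\fus V_2$, and let $N_0$ be given by Lemma~\ref{casimir} for
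$M=E_0$. By Lemma~\ref{graded}, $A$ is injective on $E_N$ for $N\geq N_0$. A
nonzero vector $v\in T\cap F_{N_0}$ lies in $F_N\setminus F_{N+1}$ for some
$N\geq N_0$. Let $\bar v$ be its class in $E_N$. By \eqref{filt}, $Av$ lies in
$F_N$ and its class is $A\bar v\neq0$. So $A$ maps $T\cap F_{N_0}$ injectively
to itself, and
\begin{equation}\label{key}
T_\nil\cap F_{N_0}=0 .
\end{equation}

It follows that $T(n)\cap F_{N_0+n-1}=0$ for all $n\geq0$. This is trivial for
$n=0$. If $n\geq1$ and $v$ lies in the intersection, then $(\g t)v=0$ by
\eqref{shift}, \eqref{filt} and induction. Hence $v\in T(1)\cap F_{N_0}$, which
is zero by \eqref{key}.

Thus each $T(n)$ embeds in one of the modules \eqref{inC}, so $T(n)\in\C$. By
\eqref{key}, $T_\nil$ embeds in $W/G_{N_0}W$, so it has finite length.
Lemma~\ref{length} now shows that $T$ has finite length. In particular $T$ is
finitely generated, and $T\in\Aff(\C)_\ka$.
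\end{proof}

\section{A criterion for finite length}

Theorem~\ref{crit} is proved in the same way, with the increasing filtration
$V(n)$ in place of $F_N$. The map $\iota_N$ below is an iterate of the one in
\cite[Lemma 1.10(d)]{KL}.

\begin{proof}[Proof of Theorem~\ref{crit}]
To $v\in V(N+1)$ attach the linear map
$y_1\otimes\cdots\otimes y_N\mapsto(y_1t)\cdots(y_Nt)v$. It takes values in
$V(1)$, and it vanishes exactly when $v\in V(N)$. This defines an embedding of
$\g$ modules
\[
\iota_N\colon V(N+1)/V(N)\hookrightarrow\Hom_\Cset(\g^{\otimes N},V(1))
\cong\g^{\otimes N}\otimes V(1).
\]
So each $V(n)$ has a finite filtration with quotients in $\C$, and hence has
finite length. From \eqref{sug} and $AV(1)=0$ we get
$\iota_N(\Om+A)=(2\ka N+1\otimes\Om)\iota_N$, that is, $\iota_NA=B_N\iota_N$.
By Lemma~\ref{casimir} for $M=V(1)$, the operator $A$ is injective on
$V(N+1)/V(N)$ for $N\geq N_0$. Therefore $V_\nil\subset V(N_0)$, and $V$ has
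finite length by Lemma~\ref{length}.

Finally, suppose that $\C=\GF$ and that $V$ is semisimple over $\f$. The same
filtration shows that each $V(n)$ is admissible, so $V\in\Aff(\GF)_\ka$.
\end{proof}

\end{document}
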